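\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bh}{\mathbf h}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Blum--Hanson problem on $L^p$]{The Blum--Hanson problem for contractions and commuting semigroups on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $L^p(0,1)$ fails the Blum--Hanson property when $1\le p<\infty$ and $p\ne2$, which answers a question dating from the 1970s. We also find the exact size of the failure. For $p>1$ it is attained by a weakly stable group of isometries, and for $p<2$ there are examples induced by measure-preserving transformations. For $p\ge2$, the property is restored for commuting contraction semigroups whose generators have an analytic Besov calculus.
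\end{abstract}

\maketitle

\section{Introduction}

Let $-A_1,\dots,-A_n$ generate commuting contraction $C_0$-semigroups on a Banach space $X$, and let $\A=(A_1,\dots,A_n)$. The Hille--Phillips calculus provides operators $f(\A)$ when $f$ is the Laplace transform of a bounded measure. Under a resolvent condition, the $\B^n$-calculus of Batty, Gomilko, Kobos and Tomilov \cite{BGKT} (see \cite{BGT} for $n=1$) covers more functions and gives better estimates. A companion question to such estimates is when $f_N(\A)x\to0$ for a bounded sequence $(f_N)$. A classical instance arises when the orbit of $x$ tends to zero weakly and the operators $f_N(\A)$ are averages of the semigroup. It is already of interest for the powers of one operator.

One says that $X$ has the \emph{Blum--Hanson property} if
\begin{equation}\label{BH}
\limsup_{N\to\infty}\Big\|\frac1N\sum_{j=1}^N T^{m_j}x\Big\|
\end{equation}
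is zero whenever $T$ is a contraction on $X$, $\|x\|\le1$, $T^mx\to0$ weakly, and $m_1<m_2<\cdots$ are positive integers. We write $b(X)$ for the supremum of \eqref{BH} over all such $T$, $x$ and $(m_j)$.

Blum and Hanson \cite{BH} characterised mixing transformations by convergence of this type. Hilbert spaces have the property, by results of Jones and Kuftinec \cite{JK} and of Akcoglu and Sucheston \cite{AS1}. If \emph{all} the orbits of $T$ converge weakly, then \eqref{BH} vanishes for contractions on $L^1$ \cite{AS1} and for positive contractions on $L^p$, $1<p<\infty$ \cite{AS2}. Bellow \cite{Bel} gave a version of the latter result for a single positive function. The first counterexample was found on a space $C(K)$ \cite{AHR}. M\"uller and Tomilov \cite{MT} proved that $\ell^p$ has the property for $1\le p<\infty$, and that contractions cannot be replaced by power-bounded operators even on Hilbert space. Lef\`evre, Matheron and Primot \cite{LMP} found a geometric condition which covers Hilbert spaces and $\ell^p$ for $p>1$, but not $L^p(0,1)$. Whether $L^p(0,1)$ has the property has remained the main open question in the subject; see \cite{MT}, \cite{LMP} and the survey \cite{Gri}.

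We answer the question by computing $b(L^p(0,1))$. For $1<p<\infty$,
\begin{equation}\label{beta}
b(L^p(0,1))=\beta_p:=\max_{t>0}\frac{t-t^{p-1}}{(t^{p-1}+t^p)^{1/p}\,(1+t^{p-1})^{1-1/p}},
\end{equation}
and $b(L^1(0,1))=\beta_1:=1$. The constant $\beta_p$ vanishes only for $p=2$. For $p>1$ it is attained by an invertible isometry all of whose orbits are weakly null, so positivity cannot be omitted from \cite{AS2}. The gaps $m_{j+1}-m_j$ may grow as slowly as one wishes. For $p<2$ the property fails even in its original setting: there are a weakly mixing transformation $\tau$ of a probability space and $g\in L^p$ such that $g\circ\tau^m\to0$ weakly, while the averages along some subsequence do not tend to zero in measure.

In Section \ref{sect2} we identify $\beta_p$ as a measure of the asymmetry of orthogonality in $L^p$. In Section \ref{sect3} we prove the upper bound in \eqref{beta}, for any finite number of commuting semigroups. The isometry is constructed in Section \ref{sect4}, and the main results are Theorems \ref{main}, \ref{mpt} and \ref{class} in Section \ref{sect5}. In Section \ref{sect6} we return to the setting of \cite{BGKT}, and we show that for $p\ge2$ the averages do converge to zero if $\A$ has a $\B^n$-calculus. We have not settled whether that is so for $p<2$.

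\subsection*{Preliminaries}

\noindent{\it Notation:}
Elements of $\R^n$ are printed in bold, they are ordered coordinatewise, and $\one=(1,\dots,1)$. We write $\bt\to\infty$ if $\min_jt_j\to\infty$. The exponent conjugate to $p$ is $p'$. For a real number $c$ we put $c^*=|c|^{p-1}\operatorname{sgn}c$.

\smallskip\noindent{\it Spaces:}
Banach spaces are complex unless stated otherwise, dual pairings are bilinear, and measures are $\sigma$-finite. If $X$ is uniformly smooth and $v\ne0$, then $Jv$ denotes the unique functional of norm $1$ with $\langle v,Jv\rangle=\|v\|$. As $X^*$ is uniformly convex, for each $\ep>0$ there exists $\eta(\ep)\in(0,1)$ such that
\begin{equation}\label{uc}
\|y\|\le1,\quad \Re\langle v,y\rangle\ge(1-\eta(\ep))\|v\|\quad\Longrightarrow\quad\|y-Jv\|\le\ep.
\end{equation}
This applies to $L^p$ for $1<p<\infty$, where $Jv=\|v\|^{1-p}|v|^{p-2}\overline v$.

\smallskip\noindent{\it Semigroups:}
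A \emph{contraction semigroup} is a family of contractions $T(\bt)$, indexed by $\R_+^n$ or $\Z_+^n$, with $T(\mathbf 0)=I$ and $T(\bs+\bt)=T(\bs)T(\bt)$. For $x\in X$ we put
\[
x_\bt=T(\bt)x,\qquad \ell(x)=\inf_\bt\|x_\bt\|=\lim_{\bt\to\infty}\|x_\bt\|.
\]
We call $x$ \emph{weakly stable} if $x_\bt\to0$ weakly as $\bt\to\infty$.

\smallskip\noindent{\it Averages:}
A \emph{sequence of averages} is a sequence of finite sums
\[
S_N=\sum_{k}c_{N,k}T(\bt_k),\qquad \sum_k|c_{N,k}|\le1,\quad \lim_{N\to\infty}\max_k|c_{N,k}|=0,
\]
where $\bt_{k+1}\ge\bt_k+\delta\one$ for some $\delta>0$ and all $k\in\N$. The means in \eqref{BH} are examples. For $C_0$-semigroups, $S_N=f_N(\A)$ where $f_N(\bz)=\sum_kc_{N,k}e^{-\bt_k\cdot\bz}$.

\section{The constant $\beta_p$}\label{sect2}

For a uniformly smooth space $X$, let $\beta(X)$ be the least $\beta\ge0$ such that, for non-zero $u,v\in X$,
\[
\langle v,Ju\rangle=0\quad\Longrightarrow\quad|\langle u,Jv\rangle|\le\beta\|u\|.
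\]
Thus $\beta(X)=0$ when Birkhoff orthogonality is symmetric, and in particular when $X$ is a Hilbert space. A related constant, the skewness, was studied in \cite{FR}. We will need an approximate form of the definition.

\begin{lemma}\label{approx}
For each $\theta>0$ there exists $\kappa>0$ such that, for non-zero $u,v\in X$,
\[
|\langle v,Ju\rangle|\le\kappa\|v\|\quad\Longrightarrow\quad|\langle u,Jv\rangle|\le(\beta(X)+\theta)\|u\|.
\]
\end{lemma}

\begin{proof}
Take $\kappa=\eta(\theta)/2$, and assume that $\|u\|=\|v\|=1$. Let $w=v-\langle v,Ju\rangle u$. Then $\langle w,Ju\rangle=0$ and $\|v-w\|\le\kappa$. Hence $|\langle u,Jw\rangle|\le\beta(X)$ and $\Re\langle v,Jw\rangle\ge1-2\kappa$. By \eqref{uc}, $\|Jw-Jv\|\le\theta$.
\end{proof}

Now let $1<p<\infty$. The quotient in \eqref{beta} tends to $0$ as $t\to0$, and it changes sign when $t$ is replaced by $1/t$. So the maximum is attained, and it is positive if $p\ne2$. Take a maximising $t$, and consider a random variable with values $t$ and $-1$, taken with probabilities $(1+t^{p-1})^{-1}$ and $t^{p-1}(1+t^{p-1})^{-1}$. Dividing by its $L^p$-norm, we obtain a two-valued random variable $\xi$ such that
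\begin{equation}\label{xi}
\E|\xi|^p=1,\qquad \E\,\xi^*=0,\qquad \E\,\xi=\beta_p.
\end{equation}
The same feature of two-valued functions underlies Opial's example \cite{Opi} concerning weak convergence in $L^p$.

\begin{prop}\label{betaLp}
For any measure $\mu$ and $1<p<\infty$, $\beta(L^p(\mu))\le\beta_p$.
\end{prop}

\begin{proof}
Let $u,v$ be unit vectors with $\langle v,Ju\rangle=0$. After rotating $u$, we may assume that $\langle u,Jv\rangle>0$. Consider $\zeta=u/v$ as a random variable for the probability measure $|v|^p\,d\mu$. Then
\[
\E|\zeta|^p\le1,\qquad \E\,\zeta=\langle u,Jv\rangle,\qquad \E\big(|\zeta|^{p-2}\overline\zeta\big)=\langle v,Ju\rangle=0.
\]
Replace $\zeta$ by a variable which takes the values $\pm|\zeta|$ with conditional probabilities $(1\pm\cos\arg\zeta)/2$. This does not alter the three expectations, so we may assume that $\zeta$ is real.

Let $\nu_+$ and $\nu_-$ be the restrictions to $(0,\infty)$ of the distributions of $\zeta$ and $-\zeta$. Then $c:=\int a^{p-1}\,d\nu_+(a)=\int b^{p-1}\,d\nu_-(b)>0$. The definition of $\beta_p$, with $t=a/b$, gives
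\[
ab^{p-1}-a^{p-1}b\le\beta_p\,(a^pb^{p-1}+a^{p-1}b^p)^{1/p}(a^{p-1}+b^{p-1})^{1/p'},\qquad a,b>0.
\]
Integrating with respect to $\nu_+\otimes\nu_-$ and applying H\"older's inequality, we obtain
\[
c\,\E\,\zeta\le\beta_p\,(c\,\E|\zeta|^p)^{1/p}c^{1/p'}\le c\,\beta_p.\qedhere
\]
\end{proof}

\begin{rems}\label{limit}
1. Numerically, $\beta_4\approx0.62$.

\noindent 2. For fixed $t$, the quotient in \eqref{beta} tends to $(t-1)/(t+1)$ as $p\to1$. Since $\beta_p\le1$ by \eqref{xi}, it follows that $\beta_p\to1$ as $p\to1$.
\end{rems}

\section{Estimates for averages}\label{sect3}

In this section $X$ is uniformly smooth and $(T(\bt))$ is a contraction semigroup on $X$. The first lemma adapts the standard first step of the positive results in \cite{JK}, \cite{AS1} and \cite{AS2}. It provides approximate orthogonality, but in one direction only.

\begin{lemma}\label{orth}
Let $x$ be weakly stable with $\ell(x)>0$, and let $\ep>0$. There exists $R>0$ such that $|\langle x_{\bt+\bh},Jx_\bt\rangle|\le\ep$ whenever $\bt,\bh\ge R\one$.
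\end{lemma}

\begin{proof}
Let $\ep'=\ep/(2\|x\|)$, and fix $\bs$ such that $(1-\eta(\ep'))\|x_\bs\|\le\ell(x)$. For $\bt\ge\bs$, let $y=T(\bt-\bs)^*Jx_\bt$. Then $\|y\|\le1$ and $\langle x_\bs,y\rangle=\|x_\bt\|\ge\ell(x)$, so $\|y-Jx_\bs\|\le\ep'$ by \eqref{uc}. Hence
\[
|\langle x_{\bt+\bh},Jx_\bt\rangle|=|\langle x_{\bs+\bh},y\rangle|\le|\langle x_{\bs+\bh},Jx_\bs\rangle|+\ep/2.
\]
The first term on the right does not depend on $\bt$, and it tends to $0$ as $\bh\to\infty$.
\end{proof}

The constant $\beta(X)$ is the cost of reversing the direction.

\begin{lemma}\label{sums}
Let $\theta$ and $\kappa$ be as in Lemma \ref{approx}. Let $v_1,\dots,v_m$ be non-zero vectors of norm at most $\rho$, such that $|\langle v_l,Jv_k\rangle|\le\ep$ for $k<l$. Then, for all scalars $c_k$,
\[
\Big\|\sum_kc_kv_k\Big\|\le\Big((\beta(X)+\theta)\rho+\frac\ep\kappa\Big)\sum_k|c_k|+\frac\rho\kappa\max_k|c_k|.
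\]
\end{lemma}

\begin{proof}
Let $w_k=\sum_{l\ge k}c_lv_l$, $w_{m+1}=0$, and $D=\rho\max_k|c_k|+\ep\sum_k|c_k|$. Let $k_0$ be the least index with $\|w_{k_0}\|\le D/\kappa$. For $k<k_0$ we have $|\langle w_k,Jv_k\rangle|\le D<\kappa\|w_k\|$, so Lemma \ref{approx} gives
\[
\|w_k\|=\langle c_kv_k+w_{k+1},Jw_k\rangle\le(\beta(X)+\theta)\rho|c_k|+\|w_{k+1}\|.
\]
The result follows by adding these inequalities.
\end{proof}

\begin{thm}\label{upper}
Let $x$ be weakly stable for a contraction semigroup on a uniformly smooth space $X$, and let $(S_N)$ be a sequence of averages. Then
\[
\limsup_{N\to\infty}\|S_Nx\|\le\beta(X)\,\ell(x).
\]
In particular, $b(L^p(\mu))\le\beta_p$ for $1<p<\infty$.
\end{thm}

\begin{proof}
Any fixed finite set of indices $k$ may be discarded, because $\max_k|c_{N,k}|\to0$. This settles the case $\ell(x)=0$. Otherwise take $\theta,\kappa$ as in Lemma \ref{approx}, and $\ep,R$ as in Lemma \ref{orth}. We may assume that $\bt_k\ge R\one$ and $\|x_{\bt_k}\|\le\ell(x)+\ep$ for all $k$. Choose an integer $L\ge R/\delta$. Lemma \ref{sums} applies to the vectors $x_{\bt_k}$ with $k$ in any one residue class modulo $L$. Adding the $L$ estimates and letting $N\to\infty$, we obtain
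\[
\limsup_{N\to\infty}\|S_Nx\|\le(\beta(X)+\theta)(\ell(x)+\ep)+\ep/\kappa.
\]
Now let $\ep\to0$ and then $\theta\to0$. The last statement follows from Proposition \ref{betaLp}.
\end{proof}

\section{The counterexample: set-up}\label{sect4}

We fix $p\in(1,\infty)$, and numbers $\omega_j\ge1$ with $\omega_j\to\infty$. The building block is a vector in $\ell^p(\Z)$ whose norming functional almost annihilates all its other translates, although the averages of those translates remain large. It is found by a random choice, and the details are in the Appendix.

\begin{lemma}\label{block}
Let $\ep>0$ and $K\in\N$. There exist an integer $r\ge K$ and a real unit vector $u\in\ell^p(\Z)$, with support $\{1,\dots,r\}$ and $\|u\|_\infty\le1/2$, such that
\begin{enumerate}[\rm(i)]
\item $\big|\sum_au(a)\,u(a+d)^*\big|\le\ep$ for all integers $d\ne0$,
\item $r^{-1/p'}\sum_{a\le r-d}u(a)\ge\beta_p-\ep$ for $0\le d\le K$.
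\end{enumerate}
\end{lemma}

In $L^p$, unlike $\ell^p$, infinitely many such blocks can be placed inside one function, each on its own time scale. We do this by cutting and stacking, as in the construction of non-singular transformations of rank one (see \cite{DS}), but with signed weights. The use of random choices in rank-one constructions goes back to Ornstein \cite{Orn}.

\subsection*{Parameters}
Put $h_1=0$ and $K_0=0$. Given $h_k$ and $K_{k-1}$, we make the following choices, in this order.
\begin{enumerate}[(a)]
\item $M_k=2h_k+1$.
\item $N_k$ is the least integer greater than $K_{k-1}$ such that $\omega_j\ge M_k$ for all $j\ge N_k$, and $K_k=kN_k$.
\item $r_k$ and $u_k$ are given by Lemma \ref{block} with $\ep=1/k$ and $K=K_k$.
\item $h_{k+1}=h_k+2r_kM_k$.
\end{enumerate}
Then $N_1=1$, and
\begin{equation}\label{lac}
M_k>h_k=2\sum_{\nu<k}r_\nu M_\nu.
\end{equation}
Let $I_k=\{j\in\Z:|j|\le h_k\}$. The map $(j,a)\mapsto j+aM_k$ is injective on $I_k\times\Z$.

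\subsection*{Step functions}
We define functions $e_{k,j}$ on $\R_+$, for $k\in\N$ and $j\in I_k$. Each is a real multiple of the indicator function of an interval, with norm $1$ in $L^p(\R_+)$. For fixed $k$ the intervals partition an initial segment of $\R_+$.

Let $e_{1,0}$ be the indicator function of $[0,1)$. Given $e_{k,j}$, cut its interval into $r_k$ subintervals of relative lengths $|u_k(a)|^p$, $1\le a\le r_k$. The formula
\begin{equation}\label{refine}
e_{k,j}=\sum_{a=1}^{r_k}u_k(a)\,e_{k+1,\,j+aM_k}
\end{equation}
then defines a unit vector $e_{k+1,j+aM_k}$ on the $a$th subinterval. The indices used here satisfy
\begin{equation}\label{range}
1\le j+aM_k\le h_k+r_kM_k<h_{k+1}.
\end{equation}
To the remaining indices in $I_{k+1}$ we assign the indicator functions of the next unused unit intervals.

Let $X_k$ be the linear span of $\{e_{k,j}:j\in I_k\}$. These spaces increase with $k$. The initial segments exhaust $\R_+$, and each cut at least halves the lengths. Hence $\bigcup_kX_k$ is dense in both $L^p(\R_+)$ and $L^{p'}(\R_+)$. The functions $e_{k,j}^*=Je_{k,j}$ also span $X_k$, and disjointness of the supports gives
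\begin{equation}\label{dual}
\langle e_{k,i},e_{k,j}^*\rangle=\delta_{ij},\qquad e^*_{k,j}=\sum_{a=1}^{r_k}u_k(a)^*\,e^*_{k+1,\,j+aM_k}.
\end{equation}

\begin{prop}\label{iso}
There is an invertible isometry $V$ of $L^p(\R_+)$ such that
\begin{equation}\label{shift}
V^me_{k,j}=e_{k,j+m}\qquad\text{whenever } j,\,j+m\in I_k.
\end{equation}
\end{prop}

\begin{proof}
Let $V_k$ be the linear isometry given by $V_ke_{k,j}=e_{k,j+1}$ for $-h_k\le j<h_k$. By \eqref{refine} and \eqref{range}, $V_{k+1}$ extends $V_k$, and both its domain and its range contain $X_k$. The union of the maps $V_k$ is therefore an isometry with dense domain and dense range, and we let $V$ be its closure.
\end{proof}

\section{The counterexample: developments}\label{sect5}

We keep the notation of Section \ref{sect4}. Two lemmas, one for each part of Lemma \ref{block}, lead to the main theorem.

\begin{lemma}\label{weak}
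$V^m\to0$ in the weak operator topology as $|m|\to\infty$.
\end{lemma}

\begin{proof}
By density, it suffices to consider $\langle V^me_{k,i},e_{k,j}^*\rangle$ for fixed $k$ and $i,j\in I_k$. Put
\[
\varphi_\nu(d)=\sum_au_\nu(a)\,u_\nu(a+d)^*.
\]
Then $\varphi_\nu(0)=1$, and $|\varphi_\nu(d)|\le1/\nu$ for $d\ne0$. Given $m$, take $l>k$ with $|m|+h_k\le h_l/2$, and use \eqref{refine} and \eqref{dual} to expand $e_{k,i}$ and $e_{k,j}^*$ at level $l$. By \eqref{lac}, the indices which occur have modulus at most $h_k+h_l/2$, so \eqref{shift} applies to each term. We obtain
\[
\langle V^me_{k,i},e_{k,j}^*\rangle=\sum\ \prod_{\nu=k}^{l-1}\varphi_\nu(d_\nu),
\]
where the sum is over the integers $d_k,\dots,d_{l-1}$ such that $|d_\nu|<r_\nu$ and $\sum_\nu d_\nu M_\nu=m+i-j$. By \eqref{lac}, there is at most one such tuple. If $s\ge k$ and $|m+i-j|>h_s$, then it has $d_\nu\ne0$ for some $\nu\ge s$, again by \eqref{lac}. In that case $|\langle V^me_{k,i},e_{k,j}^*\rangle|\le1/s$.
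\end{proof}

Let $m_1=1$. For $N_k\le j<N_{k+1}$, let $m_{j+1}$ be the least multiple of $M_k$ which exceeds $m_j$. Then $1\le m_{j+1}-m_j\le M_k\le\omega_j$.

\begin{lemma}\label{large}
Let $x=e_{1,0}$. Then $\liminf_{k\to\infty}\big\|K_k^{-1}\sum_{j=1}^{K_k}V^{m_j}x\big\|\ge\beta_p$.
\end{lemma}

\begin{proof}
Fix $k$, and write $x=\sum_{i\in I_k}c_ie_{k,i}$, where the $c_i$ are real and $\sum_i|c_i|^p=1$. The function
\[
y=r_k^{-1/p'}\sum_{i\in I_k}\sum_{a=1}^{r_k}c_i^*\,e^*_{k+1,\,i+aM_k}
\]
has norm $1$ in $L^{p'}$. Let $0\le d\le K_k$. As $K_k\le r_k$, \eqref{refine} and \eqref{shift} give
\[
V^{dM_k}x=\sum_{i\in I_k}\sum_{a=1}^{r_k}c_i\,u_k(a)\,e_{k+1,\,i+(a+d)M_k}.
\]
Hence
\[
\langle V^{dM_k}x,y\rangle=r_k^{-1/p'}\sum_{a\le r_k-d}u_k(a)\ge\beta_p-\frac1k.
\]
If $N_k<j\le K_k$, then $m_j$ is a multiple of $M_k$ and $m_j\le jM_k\le K_kM_k$, so this estimate applies to $V^{m_j}x$. Since $N_k/K_k=1/k$,
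\[
\Big\|\frac1{K_k}\sum_{j=1}^{K_k}V^{m_j}x\Big\|\ge\Big(1-\frac1k\Big)\Big(\beta_p-\frac1k\Big)-\frac1k.\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $1<p<\infty$, and let $\omega_j\ge1$ with $\omega_j\to\infty$. There exist an invertible isometry $V$ of $L^p(0,1)$, a unit vector $x$, and positive integers $m_j$ with $1\le m_{j+1}-m_j\le\omega_j$, such that $V^m\to0$ in the weak operator topology as $|m|\to\infty$, and
\[
\limsup_{N\to\infty}\Big\|\frac1N\sum_{j=1}^NV^{m_j}x\Big\|=\beta_p.
\]
\end{thm}

\begin{proof}
The spaces $L^p(\R_+)$ and $L^p(0,1)$ are isometrically isomorphic as Banach lattices. So the result follows from Lemmas \ref{weak} and \ref{large} and Theorem \ref{upper}.
\end{proof}

The usual suspension shows that Theorem \ref{upper} is also sharp for $C_0$-semigroups, with any number of parameters.

\begin{cor}\label{group}
There is a $C_0$-group $(U(t))_{t\in\R}$ of isometries on $L^p(0,1)$ such that $U(t)\to0$ in the weak operator topology as $|t|\to\infty$, and $U(1)$ has the properties in Theorem \ref{main}.
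\end{cor}

\begin{proof}
Identify $L^p([0,1);L^p(0,1))$, which is isometric to $L^p(0,1)$, with the space of functions $g$ on $\R$ satisfying $g(s+1)=Vg(s)$. Put $(U(t)g)(s)=g(s+t)$. This is a $C_0$-group of isometries with $U(1)=I\otimes V$. For elementary tensors, and $m=\lfloor t\rfloor$,
\[
|\langle U(t)(\phi\otimes v),\psi\otimes y\rangle|\le\|\phi\|_p\|\psi\|_{p'}\max\big\{|\langle V^mv,y\rangle|,\,|\langle V^{m+1}v,y\rangle|\big\}\to0.\qedhere
\]
\end{proof}

For $n$ parameters, one takes $T(\bt)=U((t_1+\dots+t_n)/n)$ and $\bt_j=m_j\one$.

\begin{rems}
1. The condition $\omega_j\to\infty$ cannot be relaxed. If $(m_j)$ has bounded gaps, or merely positive lower density, then \eqref{BH} vanishes on every Banach space \cite{JL}.

\noindent 2. For $p\ne2$, the property also fails for a \emph{positive} invertible isometry, at a function which changes sign. By the Banach--Lamperti theorem \cite{Lam}, $V=\sigma P$, where $P$ is a positive invertible isometry and $\sigma$ is a function with values $\pm1$. On $L^p((0,1)\times\{-1,1\})$, apply $P$ in the first variable and then compose with the map $(s,\epsilon)\mapsto(s,\sigma(s)\epsilon)$. The resulting positive isometry sends $\epsilon v(s)$ to $\epsilon(Vv)(s)$.
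\end{rems}

\subsection*{Measure-preserving transformations}
Isometries of $L^\alpha$, for $\alpha<2$, give rise to stationary stable processes; see \cite{Har}. We use this to transfer the example to a probability space.

\begin{thm}\label{mpt}
Let $1<\alpha<2$. There exist an invertible, weakly mixing, measure-preserving transformation $\tau$ of a non-atomic standard probability space, a non-zero function $g$, and positive integers $m_1<m_2<\cdots$, with the following properties. For every $p\in[1,\alpha)$, we have $g\in L^p$, $g\circ\tau^m\to0$ weakly in $L^p$, and
\[
\limsup_{N\to\infty}\Big\|\frac1N\sum_{j=1}^Ng\circ\tau^{m_j}\Big\|_p=\beta_\alpha\|g\|_p.
\]
Moreover, these averages do not tend to zero in measure.
\end{thm}

\begin{proof}
Take $V$, $x$ and $(m_j)$ as constructed above for the exponent $\alpha$. The functions $V^mx$ are real. By the existence of symmetric $\alpha$-stable integrals \cite[Chapter 3]{ST}, there is a probability measure on $\R^\Z$ for which the coordinate functions $g_m$ satisfy
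\begin{equation}\label{stable}
\E\exp\Big(i\sum_mc_mg_m\Big)=\exp\Big(-\Big\|\sum_mc_mV^mx\Big\|_\alpha^\alpha\Big)
\end{equation}
for all finitely supported real sequences $(c_m)$. As $V$ is an isometry, the shift $\tau$ preserves this measure. Let $g=g_0$, so that $g_m=g\circ\tau^m$. The distribution of $g$ is symmetric $\alpha$-stable, so it has no atoms and $g\in L^p$ for $p<\alpha$.

By \eqref{stable}, $\sum c_mg_m$ has the same distribution as $\|\sum c_mV^mx\|_\alpha\,g$. The statements about the averages therefore follow from Theorem \ref{main}. In addition, $V^mx\mapsto g_m$ extends to a bounded linear map from the closed real span of the orbit into $L^p$. So $g_m\to0$ weakly, by Lemma \ref{weak}.

It remains to prove weak mixing. Given $L$, choose $k$ such that $V^mx\in X_k$ for $|m|\le L$, and put $h=h_{k+1}$. By \eqref{range} and \eqref{shift}, the functions in $V^{-h}X_k$ are disjoint from those in $X_k$. Then \eqref{stable} shows that $(g_m)_{|m|\le L}$ and $(g_{m-h})_{|m|\le L}$ are independent. Suppose that $\phi$ is an eigenfunction of $\tau$ with $\E\phi=0$ and $\|\phi\|_2=1$, and let $\phi_L$ be its conditional expectation given $(g_m)_{|m|\le L}$. Then $\phi_L\circ\tau^{-h}$ is orthogonal to $\phi_L$, so
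\[
1=\big|\E\big((\phi\circ\tau^{-h})\,\overline\phi\big)\big|\le2\|\phi-\phi_L\|_2.
\]
This is impossible for large $L$.
\end{proof}

The range of exponents is sharp. If $p\ge2$, $g\in L^p$ and $g\circ\tau^m\to0$ weakly, then the averages tend to zero in $L^2$, and hence in $L^p$ by uniform integrability.

We can now complete the solution of the problem.

\begin{thm}\label{class}
Let $1\le p<\infty$. If $\mu$ is not purely atomic, then $b(L^p(\mu))=\beta_p$. Consequently, $L^p(\mu)$ has the Blum--Hanson property if and only if $p=2$ or $\mu$ is purely atomic.
\end{thm}

\begin{proof}
The inequality $b(L^p(\mu))\le\beta_p$ is in Theorem \ref{upper} for $p>1$, and it is trivial for $p=1$. For $L^p(0,1)$, the reverse inequality is given by Theorem \ref{main} if $p>1$, and by Theorem \ref{mpt} and Remark \ref{limit}(2) if $p=1$.

If $\mu$ is not purely atomic, then restriction to an atomless set of finite positive measure, followed by a conditional expectation, is a contractive projection $Q$ onto an isometric copy of $L^p(0,1)$. A contraction $T$ on that copy extends to the contraction $TQ$, so $b(L^p(\mu))\ge\beta_p$. The purely atomic case is the theorem of M\"uller and Tomilov \cite{MT}.
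\end{proof}

\section{Semigroups with a $\B^n$-calculus}\label{sect6}

In this section $T(\bt)=e^{-t_1A_1}\cdots e^{-t_nA_n}$, where the factors are commuting contraction $C_0$-semigroups on $L^p(\mu)$ and $2<p<\infty$. After a change of density, we may assume that $\mu$ is a probability measure.

It is shown in \cite[Section 5]{BGKT} that $\A$ has a $\B^n$-calculus if and only if it satisfies a resolvent condition, called the full (GSF) condition. We need only one consequence, which is a special case of \cite[Theorem 8.5(iii)]{BGKT}. There is a constant $C_\A$ such that, for all $R>0$ and all finite sums with $\bs_k\in[R,3R]^n$,
\begin{equation}\label{band}
\Big\|\sum_kc_kT(\bs_k)\Big\|\le C_\A\sup_{\bm\lambda\in\R^n}\Big|\sum_kc_ke^{-i\bs_k\cdot\bm\lambda}\Big|.
\end{equation}
Our first lemma shows that this prevents orbits from concentrating.

\begin{lemma}\label{UI}
Assume that $\A$ has a $\B^n$-calculus. If $x\in L^p(\mu)$ and $\bt_k\to\infty$, then the functions $|x_{\bt_k}|^p$ are uniformly integrable.
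\end{lemma}

\begin{proof}
We may assume that $\ell(x)>0$. Fix a free ultrafilter on $\N$. For every $\bt\in\R^n$, let $y_\bt\in L^{p'}$ be the weak limit along it of $T(2R\one-\bt)^*Jx_{2R\one}$, which is defined for all large $R\in\N$. Then $\|y_\bt\|\le1$, and $\langle x_\bt,y_\bt\rangle=\ell(x)$ for $\bt\in\R_+^n$. By \eqref{uc},
\begin{equation}\label{close}
\lim_{\bt\to\infty}\|y_\bt-Jx_\bt\|=0.
\end{equation}

By \eqref{band}, there is an operator of norm at most $C_\A$ from the Banach lattice of almost periodic functions on $\R^n$ into $L^{p'}$, which maps the function $\bm\lambda\mapsto e^{i\bt\cdot\bm\lambda}$ to $y_\bt$. Grothendieck's inequality \cite[Theorem 1.f.14]{LT} states that
\[
\Big\|\Big(\sum_k|\Phi g_k|^2\Big)^{1/2}\Big\|\le C\|\Phi\|\,\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|
\]
for every operator $\Phi$ between Banach lattices, where $C$ is an absolute constant. Hence, for all $\bs_1,\dots,\bs_N\in\R^n$,
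\[
\Big\|\Big(\sum_{k=1}^N|y_{\bs_k}|^2\Big)^{1/2}\Big\|_{p'}\le CC_\A N^{1/2}.
\]
If the functions $|y_\bt|^{p'}$ were not uniformly integrable, there would be $c>0$, points $\bs_k$, and disjoint sets $E_k$ with $\|1_{E_k}y_{\bs_k}\|\ge c$ for all $k$. The left-hand side would then be at least $cN^{1/p'}$, which is impossible as $p'<2$. The lemma now follows from \eqref{close}, because $|x_\bt|^p=\|x_\bt\|^p|Jx_\bt|^{p'}$.
\end{proof}

The second lemma attaches a Hilbert space to an orbit, and it uses only contractivity. Let $\mathfrak m$ be a translation-invariant mean on the bounded functions on the abelian semigroup $\R_+^n$. Given $x$, we define a non-negative function $W\in L^{p/(p-2)}$ by
\[
\int gW\,d\mu=\mathfrak m\Big(\bs\mapsto\int g\,|x_\bs|^{p-2}\,d\mu\Big),\qquad g\in L^{p/2}.
\]

\begin{lemma}\label{weight}
For all $u\in L^p$ and $\bt\in\R_+^n$, $\int|T(\bt)u|^2W\,d\mu\le\int|u|^2W\,d\mu$.
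\end{lemma}

\begin{proof}
The Laplacian of $|z|^p$ is $p^2|z|^{p-2}$, and $v\mapsto|v|^{p-2}$ is uniformly continuous from bounded subsets of $L^p$ to $L^{p/(p-2)}$. So Green's formula gives
\[
\frac1{2\pi}\int_0^{2\pi}\|v+\lambda e^{i\theta}u\|^p\,d\theta=\|v\|^p+\frac{p^2\lambda^2}4\int|u|^2|v|^{p-2}\,d\mu+o(\lambda^2)
\]
as $\lambda\to0+$, uniformly for $v$ in bounded sets. We apply this to both sides of
\[
\|x_{\bs+\bt}+\lambda e^{i\theta}T(\bt)u\|^p\le\|x_\bs+\lambda e^{i\theta}u\|^p,
\]
and take the mean with respect to $\bs$. By invariance of $\mathfrak m$, the terms $\|x_{\bs+\bt}\|^p$ and $\|x_\bs\|^p$ cancel. The result follows on dividing by $\lambda^2$ and letting $\lambda\to0$.
\end{proof}

\begin{thm}\label{besov}
Let $2\le p<\infty$, and let $-A_1,\dots,-A_n$ generate commuting contraction $C_0$-semigroups on $L^p(\mu)$. Assume that $\A$ has a $\B^n$-calculus. Then $\|S_Nx\|\to0$ for every weakly stable vector $x$ and every sequence of averages $(S_N)$.
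\end{thm}

\begin{proof}
The case $p=2$ is contained in Theorem \ref{upper}, so let $p>2$. The natural map from $L^p(\mu)$ to $L^2(W\,d\mu)$ is bounded, with dense range. By Lemma \ref{weight}, the operators $T(\bt)$ induce a contraction semigroup on $L^2(W\,d\mu)$, for which the image of $x$ is weakly stable. Theorem \ref{upper} shows that $S_Nx\to0$ in that Hilbert space. Hence $S_Nx\to0$ in measure on the set $E=\{W>0\}$.

Lemma \ref{weight} also shows that $T(\bt)u$ vanishes on $E$ whenever $u$ does. Thus $1_ET(\bt)=1_ET(\bt)1_E$, and $\|1_Ex_\bt\|$ decreases as $\bt$ increases. It follows that
\[
\|1_{E^c}x_\bt\|^p=\|x_\bt\|^p-\|1_Ex_\bt\|^p
\]
has a limit as $\bt\to\infty$. The non-negative function $\bs\mapsto\int_{E^c}|x_\bs|^{p-2}\,d\mu$ has mean zero, and so do its translates. It therefore tends to zero along some sequence $\bs_k\to\infty$. Then $1_{E^c}x_{\bs_k}\to0$ in measure, and in $L^p$ by Lemma \ref{UI}. So the limit above is zero, and $\|1_{E^c}S_Nx\|\to0$.

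We have shown that $S_Nx\to0$ in measure. Since $|S_Nx|^p\le\sum_k|c_{N,k}|\,|x_{\bt_k}|^p$, Lemma \ref{UI} and Vitali's convergence theorem give $\|S_Nx\|\to0$.
\end{proof}

Corollary \ref{group} shows that the assumption of a $\B^n$-calculus cannot be omitted when $p>2$.

\section{Appendix}

We prove Lemma \ref{block}. Let $\xi_1,\xi_2,\dots$ be independent copies of the two-valued variable $\xi$ in \eqref{xi}. For $r\ge K$, put
\[
\sigma_r=\sum_{a=1}^r|\xi_a|^p,\qquad u(a)=\sigma_r^{-1/p}\xi_a\quad(1\le a\le r),
\]
and $u(a)=0$ for other $a$. This is a unit vector with support $\{1,\dots,r\}$. By the law of large numbers, almost surely $\sigma_r/r\to1$ and
\[
r^{-1/p'}\sum_{a\le r-d}u(a)=\Big(\frac r{\sigma_r}\Big)^{1/p}\,\frac1r\sum_{a=1}^{r-d}\xi_a\to\beta_p,\qquad 0\le d\le K.
\]
So condition (ii), and the inequalities $\sigma_r\ge r/2$ and $\|u\|_\infty\le1/2$, hold with probability tending to $1$ as $r\to\infty$.

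The sum in (i) is zero if $|d|\ge r$. For $0<|d|<r$ it equals $Y_d/\sigma_r$, where
\[
Y_d=\sum_{1\le a\le r,\ 1\le a-d\le r}\xi_{a-d}\,\xi_a^*.
\]
Since $\E\,\xi_a^*=0$, the terms are martingale differences, when they are taken in increasing order of $a$ if $d>0$ and in decreasing order if $d<0$. There are at most $r$ terms, each of modulus at most $B=\|\xi\|_\infty^p$. By the Azuma--Hoeffding inequality,
\[
\mathbb P\Big(\max_{0<|d|<r}|Y_d|>\frac{\ep r}2\Big)\le4r\exp\Big(-\frac{\ep^2r}{8B^2}\Big)\to0.
\]
Thus, for large $r$, all the required properties hold with positive probability.

\begin{thebibliography}{99}

\bibitem{AHR} M. A. Akcoglu, J. P. Huneke and H. Rost, \emph{A counter example to the Blum Hanson theorem in general spaces}, Pacific J. Math. \textbf{50} (1974), 305--308.

\bibitem{AS1} M. A. Akcoglu and L. Sucheston, \emph{On operator convergence in Hilbert space and in Lebesgue space}, Period. Math. Hungar. \textbf{2} (1972), 235--244.

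\bibitem{AS2} M. A. Akcoglu and L. Sucheston, \emph{Weak convergence of positive contractions implies strong convergence of averages}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 139--145.

\bibitem{BGKT} C. Batty, A. Gomilko, D. Kobos and Yu. Tomilov, \emph{Analytic Besov functional calculus for several commuting operators}, arXiv:2311.18757.

\bibitem{BGT} C. Batty, A. Gomilko and Yu. Tomilov, \emph{A Besov algebra calculus for generators of operator semigroups and related norm-estimates}, Math. Ann. \textbf{379} (2021), 23--93.

\bibitem{Bel} A. Bellow, \emph{An $L_p$-inequality with application to ergodic theory}, Houston J. Math. \textbf{1} (1975), 153--159.

\bibitem{BH} J. R. Blum and D. L. Hanson, \emph{On the mean ergodic theorem for subsequences}, Bull. Amer. Math. Soc. \textbf{66} (1960), 308--311.

\bibitem{DS} A. I. Danilenko and C. E. Silva, \emph{Ergodic theory: non-singular transformations}, in: Encyclopedia of Complexity and Systems Science, Springer, 2009.

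\bibitem{FR} S. Fitzpatrick and B. Reznick, \emph{Skewness in Banach spaces}, Trans. Amer. Math. Soc. \textbf{275} (1983), 587--597.

\bibitem{Gri} S. Grivaux, \emph{The Blum--Hanson property}, Concr. Oper. \textbf{6} (2019), 92--105.

\bibitem{Har} C. D. Hardin, \emph{On the spectral representation of symmetric stable processes}, J. Multivariate Anal. \textbf{12} (1982), 385--401.

\bibitem{JK} L. K. Jones and V. Kuftinec, \emph{A note on the Blum--Hanson theorem}, Proc. Amer. Math. Soc. \textbf{30} (1971), 202--203.

\bibitem{JL} L. K. Jones and M. Lin, \emph{Ergodic theorems of weak mixing type}, Proc. Amer. Math. Soc. \textbf{57} (1976), 50--52.

\bibitem{Lam} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{LMP} P. Lef\`evre, \'E. Matheron and A. Primot, \emph{Smoothness, asymptotic smoothness and the Blum--Hanson property}, Israel J. Math. \textbf{211} (2016), 271--309.

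\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{Quasisimilarity of power bounded operators and Blum--Hanson property}, J. Funct. Anal. \textbf{246} (2007), 385--399.

\bibitem{Opi} Z. Opial, \emph{Weak convergence of the sequence of successive approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. \textbf{73} (1967), 591--597.

\bibitem{Orn} D. S. Ornstein, \emph{On the root problem in ergodic theory}, in: Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II, Univ. California Press, 1972, 347--356.

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall, 1994.

\end{thebibliography}

\end{document}
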